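# Chiral symmetry breaking with the infrared enhanced analytic coupling beyond the angular approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the coupled Landau-gauge gap equations driven by the infrared enhanced analytic charge of QCD, with neither the angular approximation nor an ultraviolet cutoff. At one loop an infrared regulator $\mu$ is indispensable. We prove that chiral symmetry breaking solutions exist for all sufficiently small $\mu$, and that every positive solution with chiral ultraviolet decay and $A\ge1/2$ obeys $M^2(p)=\max(2g-p^2,0)+o(g)$, where $g\simeq(\Lambda^2/\beta_0)\ln\ln(\Lambda^2/\mu^2)$. The mass therefore diverges at every momentum, and so does $f_\pi/\Lambda$, while $f_\pi/M(0)\to\sqrt3/4\pi$. From two loops on, the singularity of the charge turns out to be integrable. The two-loop equations need no regulator and have a solution with finite $M(0)$.

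## 1. Introduction

The analytic approach to QCD removes the unphysical singularities of perturbation theory by imposing the Källén–Lehmann representation [1]. Applied to the $\beta$ function, it yields an invariant charge that is asymptotically free, grows like $\Lambda^2/k^2$ in the infrared up to logarithms, and has no parameter other than $\Lambda$ [2–4].

Aguilar, Nesterenko and Papavassiliou [5] inserted the one-loop charge into the quark gap equation. In the angular approximation, which sets the vector dressing $A$ equal to 1, they found a mass function that is finite for $p\ne0$ and behaves as $M^2\simeq(8\Lambda^2/\beta_0)\ln|\ln(p^2/\Lambda^2)|$ at the origin. The Pagels–Stokar formula then gave $\Lambda\simeq880$ MeV. They left two questions open. The first is whether the divergence survives without the approximation: their numerical treatment of the coupled system stopped converging at a regulator $\mu^2\simeq10^{-7}\Lambda^2$. The second is the effect of higher loops, which they expected to weaken the divergence without removing it.

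Analytical work on the existence of solutions goes back to Atkinson and Johnson [6]. The closest recent result is that of Roberts [7], who treats the coupled system with a bare vertex. His theorem assumes a lower barrier for $A$ and an eigenvalue condition, both checked numerically for particular models, and does not address non-integrable kernels. The idea that a regulated $1/k^4$ kernel acts like a $\delta$ function is due to Pagels [8] and underlies the Munczek–Nemirovsky model [9]; see also [10]. We know of no proof that solutions of the nonlinear equations converge to those of that model.

In this paper we settle the first question of [5] with an exact asymptotic law and error bounds. For the second, we show that the expected divergence is absent. The proofs apply to a whole class of couplings.

Section 2 determines the infrared behaviour of the charge at every loop order. Section 3 recasts the gap equation, and Section 4 proves the existence of solutions. Section 5 derives their behaviour as the regulator is removed, Section 6 deals with $f_\pi$, and Section 7 contains our conclusions.

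## 2. The analytic invariant charge in the infrared

We set $\Lambda=1$ and write $z=k^2$, $a=\alpha/4\pi$ and $\gamma(z)=-d\ln a/d\ln z$. With the spectral variable written as $e^L$, the $\ell$-loop charge of [2–4] is defined by

$$
\gamma(z)=\int_{-\infty}^{\infty}\frac{\varrho(L)\,dL}{1+ze^{-L}},\qquad 
\varrho(L)=\frac1\pi\,{\rm Im}\,\Psi(L-i\pi),\qquad 
\Psi(w)=\sum_{j=0}^{\ell-1}\beta_j\Big[\frac{\tilde a(w)}{\beta_0}\Big]^{j+1}. \tag{1}
$$

Here $\tilde a(w)=1/w-b\ln w/w^2+\dots$ is the usual iterative solution for $\beta_0\alpha_s/4\pi$ at $w=\ln z$. It is a finite sum of terms $w^{-n}\ln^m w$ with $m<n\le\ell$. We take $n_f\le8$, so that $b=\beta_1/\beta_0^2$ satisfies $0<b<0.85$. At one loop,

$$
a(z)=\frac{z-1}{\beta_0\,z\ln z}=\frac1{\beta_0}\int_0^1z^{-t}\,dt , \tag{2}
$$

which is not integrable at $z=0$. It is known that $\gamma(0)=1$ at every order [3]. We need the next term, because it decides integrability.

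**Proposition 1.** *For $\ell\ge2$ the charge vanishes at infinity, and there is a constant $C_\ell>0$ such that*

$$
a(z)=\frac{C_\ell\,(1+o(1))}{z\,|\ln z|^{1+b}},\qquad z\to0 . \tag{3}
$$

*For $\ell=2$, moreover, $0<\gamma(z)<1$ for all $z>0$.*

*Proof.* We have $\Psi=1/w+b(1-\ln w)/w^2+O(|w|^{-3}\ln^2|w|)$. On the line $w=L-i\pi$ this has the primitive $\Theta=\ln w+b\ln w/w+O(|w|^{-2}\ln^2|w|)$. Hence

$$
J(L)\equiv\int_{-\infty}^L\varrho=1+\frac1\pi{\rm Im}\,\Theta(L-i\pi)=
\begin{cases}(1+b)/|L|+O(L^{-2}\ln^2|L|),&L\to-\infty,\\ 1-1/L+O(L^{-2}\ln^2L),&L\to+\infty.\end{cases}
$$

The term $b/|L|$ arises because ${\rm Im}\ln w\to-\pi$. Integrating (1) by parts gives

$$
\frac{d\ln(za)}{d\ln z}=1-\gamma(z)=\int_{-\infty}^{\infty}\frac{J(\ln z+t)\,dt}{4\cosh^2(t/2)} .
$$

Since $J$ is bounded, the right-hand side has the same two expansions, with $L=\ln z$. The error terms are integrable in $L$. Integration gives (3), and also $a\sim{\rm const}/\ln z$ at infinity.

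For $\ell=2$ we have $\pi\varrho=(1+2b\,{\rm Re}\,\tilde a)\,{\rm Im}\,\tilde a$. Put $w=\rho e^{-i\theta}$, with $\rho\sin\theta=\pi$. Then

$$
\rho^2\,{\rm Im}\,\tilde a=\pi-b\Big[2\pi\cos\theta\,\frac{\ln\rho}{\rho}-\theta\cos2\theta\Big].
$$

On the intervals $(0,\frac\pi4]$, $[\frac\pi4,\frac\pi2]$ and $[\frac\pi2,\pi)$ the bracket is at most $2\pi/e$, $\sqrt2\pi/e+\pi/2$ and $3\pi/4$, respectively. All three are below $3.21$, so ${\rm Im}\,\tilde a>0$. Furthermore,

$$
{\rm Re}\,\tilde a\ge-\frac1{2\pi}-b\,\frac{(\ln^2\pi+\pi^2)^{1/2}}{\pi^2}>-0.45 ,
$$

so $1+2b\,{\rm Re}\,\tilde a>0$. Thus $\varrho>0$. Since $\int\varrho=1$, equation (1) gives $0<\gamma<1$. ∎

We call a positive, continuously differentiable coupling $a$ *admissible* if

1. $h(z)=za(z)$ is nondecreasing and $a(z)/z$ is nonincreasing;
2. $a$ is nonincreasing on $[1,\infty)$ and tends to zero;
3. $g_R=\int_0^Ra\,dz$ is finite for finite $R$.

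We write $g=g_1$. These conditions imply $-za'\le a$, $h(0^+)=0$, and the integrability of $za'$ at the origin.

By Proposition 1 the two-loop charge is admissible as it stands. The one-loop charge (2) becomes admissible, for $0<\mu^2\le1/2$, under either of the replacements

$$
\text{(a)}\quad a(z)\to\frac{z\,a(z)}{z+\mu^2},\qquad\qquad\text{(b)}\quad a(z)\to a(z+\mu^2). \tag{4}
$$

Regulator (a) is the one used in [5]. For it, condition 2 holds because (2) gives $\gamma(z)\ge1/(2z)\ge\mu^2/(z+\mu^2)$ when $z\ge1$. The remaining conditions follow directly from (2). In both cases

$$
g=\beta_0^{-1}\ln\ln(1/\mu^2)+O(1),\qquad\mu\to0. \tag{5}
$$

## 3. The gap equation

Let $S^{-1}(p)=i\gamma\!\cdot\!p\,A+B$ and $M=B/A$. All functions of momentum are $O(4)$ invariant. We put $q=p-k$, $x=p^2$, $y=q^2$ and $\sigma(q)=1/(y+M^2(q))$. The angle between $p$ and $k$ is $\phi$, and $\langle\cdots\rangle=\frac2\pi\int_0^\pi\sin^2\phi\,(\cdots)\,d\phi$.

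The coupled system of [5], which uses the Landau gauge and the effective vertex $A(q^2)\gamma_\nu$, then reads

$$
B(p)=4\int_0^\infty dz\,a(z)\,\langle M\sigma\rangle,\qquad
A(p)=1+\frac43\int_0^\infty dz\,a(z)\Big\langle\Big(1+2\cos^2\phi-3\sqrt{z/x}\,\cos\phi\Big)\sigma\Big\rangle . \tag{6}
$$

The angular integral is done first, and $A(0)$ is understood as a limit.

A *regular solution* is a positive continuous function $M$ on $\mathbb R^4$ such that $AM=B$, $A\ge1/2$, and $|p|M$ is bounded. The last condition selects spontaneous breaking, since it excludes the logarithmic fall-off associated with a current quark mass. The condition on $A$ will be seen to hold automatically when $a$ is nonincreasing.

As $z\to0$, $\langle M\sigma\rangle\to M(p)\sigma(p)$. The integral for $B$ therefore diverges unless $a$ is integrable at the origin. In particular, *the unregulated one-loop system has no positive solution*, even if $M$ is allowed to be singular at $p=0$.

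For a function $F(q)$ define the three averages

$$
U_zF=\langle F\rangle,\qquad V_zF=\tfrac43\langle\sin^2\phi\,F\rangle,\qquad W_zF=\text{mean of }F(p'-k)\text{ over }|p'|\le|p| .
$$

The first two are spherical means in four and six dimensions, and are symmetric under $x\leftrightarrow z$. Now $1/y$ is superharmonic in six dimensions and $1/\sqrt y$ in four. Together with Newton's theorem this gives

$$
V_z\frac1y\le\frac1{\max(x,z)},\qquad U_z\frac1{\sqrt y}\le\frac1{\sqrt x},\qquad\int_0^\infty U_zF\,dz=\int_0^\infty\frac{yF(y)\,dy}{\max(x,y)} . \tag{7}
$$

The next lemma shows that the kernels of $A$ and $B$ differ by a controlled amount, however large $g$ is. Its first part is related to the integration by parts used to construct nonlocal gauges [11].

**Lemma 1.** *For admissible $a$,*

$$
A(p)=1+2\int_0^\infty(-za')\,V_z\sigma\,dz . \tag{8}
$$

*For every bounded continuous $F$ and every $R>0$,*

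$$
\Big|\int_0^R\big(a\,U_zF+za'\,V_zF\big)\,dz\Big|\le2h(R)\sup|F| . \tag{9}
$$

*Proof.* Let $\lambda=4xz-(x+z-y)^2=4xz\sin^2\phi$. Then $V_zF$ is a constant times $(xz)^{-2}\int_{\lambda>0}\lambda^{3/2}F\,dy$. At fixed $y$ we have $\partial_z\lambda=4x-4\sqrt{xz}\cos\phi$. Suppressing $F$, we obtain

$$
z\partial_zV=2(U-V)-2\sqrt{z/x}\,\langle\cos\phi\,F\rangle .
$$

Since $\langle\cos^2\phi\,F\rangle=U-\frac34V$, the integrand of $A$ in (6), including the factor $4/3$, equals $2a\,\partial_z(zV_z\sigma)$. Integration by parts gives (8). The boundary terms vanish because $h(0^+)=0$, $a(\infty)=0$ and $zV_z\sigma\le1$.

The divergence theorem on the ball $|p'|\le|p|$ gives $z\partial_zW=-2\sqrt{z/x}\,\langle\cos\phi\,F\rangle$. Hence $2(U-V)=z\partial_z(V-W)$, and

$$
aU+za'V=\tfrac12h\,\partial_z(V-W)+h'V .
$$

The integral of this over $(0,R)$ is $\frac12h(R)(V_R-W_R)+\frac12\int_0^Rh'(V+W)\,dz$. As $h'\ge0$, (9) follows. ∎

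By (8), $A\ge1$ for nonincreasing $a$. This argument does not cover regulator (4a), which is not monotonic at very small $z$. We therefore work with $\hat A=\max(A,\frac12)$, and later verify that $\hat A=A$. With $t_+=\max(t,0)$, equations (7) and (8) give

$$
\hat A\le A_*(x)\equiv1+2\int_0^\infty\frac{(-za')_+\,dz}{\max(x,z)}\le1+2a(1)+\frac{2g}x . \tag{10}
$$

## 4. Existence of the mass function

For $0\le\delta\le1$ consider the auxiliary equation

$$
\hat AM=B+\frac{\delta}{1+|p|},\qquad\text{with }\sigma=\frac1{y+M^2+\delta}\text{ in }A\text{ and }B. \tag{11}
$$

Every regular solution satisfies (11) with $\delta=0$. In the next three lemmas, $a$ is admissible and $M$ is a positive continuous solution of (11) with $|p|M$ bounded. We fix $R\ge1$ with $a(R)\le1/64$ and put $\Gamma=8g_R+4$.

**Lemma 2.** *We have $M\le\Gamma/|p|$ and $\hat AM\le\Gamma/(2|p|)$.*

*Proof.* For any function with $0\le M\le\Gamma'/|p|$ we have $M\sigma\le\min(\frac12y^{-1/2},\Gamma'y^{-3/2})$. Use the first bound for $z<R$ and the second for $z>R$. Then (7) gives

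$$
|p|B\le2g_R+16a(R)\Gamma'\le2g_R+\Gamma'/4 . \tag{12}
$$

For a solution take $\Gamma'=\sup|p|M$. Since $\hat A\ge\frac12$, we get $\Gamma'\le4g_R+\Gamma'/2+2$, that is, $\Gamma'\le\Gamma$. The second bound now follows from (11) and (12). ∎

The same estimates control the ultraviolet tails, uniformly in $p$. Whenever $0\le M\le\Gamma/|p|$ and $Z\ge1$,

$$
0\le4\int_Z^\infty a\,U_z(M\sigma)\,dz\le8a(Z)\sqrt{2\Gamma},\qquad0\le2\int_Z^\infty(-za')V_z\sigma\,dz\le2a(Z). \tag{13}
$$

To keep $M$ away from zero we use a Picone-type inequality, a standard tool for positive solutions of Schrödinger equations. For $s>0$ let $\chi(p)=(\pi s)^{-1}e^{-x/2s}$, and define

$$
\Delta(s)=\int_0^\infty\Big[4a\,e^{-z/4s}-2(-a')_+\min(z,2s)\Big]dz-2s .
$$

**Lemma 3.** *We have*

$$
\frac\Gamma2\int d^4p\;\chi^2\,\frac M{|p|}\ \ge\ \Delta(s)-\delta\int d^4p\;\chi^2A_* .
$$

*Proof.* Note that $\int\chi^2=1$, $\int x\chi^2=2s$ and $\int\chi(p)\chi(p-k)\,d^4p=e^{-z/4s}$. Put $v=M\sigma>0$. Symmetrizing in $p$ and $q$, and using the inequality between arithmetic and geometric means,

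$$
\int\chi^2\frac Bv=\frac4{\pi^2}\iint\frac{a(z)}z\,\chi^2(p)\frac{v(q)}{v(p)}\ge\frac4{\pi^2}\iint\frac{a(z)}z\,\chi(p)\chi(q)=4\int_0^\infty a\,e^{-z/4s}dz .
$$

On the other hand, (10), (11) and Lemma 2 give

$$
B/v\le\hat A\,(x+\delta+M^2)\le(x+\delta)A_*+\Gamma M/(2|p|).
$$

Finally, $xz/\max(x,z)=\min(x,z)$, so $\int\chi^2xA_*\le2s+2\int(-a')_+\min(z,2s)\,dz$. ∎

This integral bound is turned into a pointwise one by a minimum principle.

**Lemma 4.** *For $r\ge1+\sqrt g$,*

$$
\min_{|p|\le r}M\ \ge\ \frac{a(4r^2)}{\pi^2r^2\,[3+6a(1)]}\int_{|q|\le r}M\sigma\,d^4q .
$$

*Proof.* Let the minimum $m$ be attained at $p_0$. If $|p_0|\ge r-1$, then (10) gives $B(p_0)\le m\hat A\le[3+2a(1)]m$.

Otherwise $M(q)\ge m$ whenever $|q-p_0|\le1$. Using $-za'\le a$, $V\le\frac43U$ and (13), we find

$$
B(p_0)\le m\hat A\le m[1+2a(1)]+\frac83\int_0^1a\,U_z(m\sigma)\,dz\le m[1+2a(1)]+\frac23B(p_0).
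$$

In both cases $B(p_0)\le[3+6a(1)]m$. It remains to write $B=(4/\pi^2)\int d^4q\,(a/z)M\sigma$ and use that $a/z$ is nonincreasing. ∎

**Theorem 1.** *Let $a$ be admissible.*

*(i) If $\Delta(s)>0$ for some $s$, then (11) with $\delta=0$ has a positive continuous solution with $|p|M$ bounded.*

*(ii) If $a$ is nonincreasing and $\alpha(0^+)>2\pi/3$, the value $+\infty$ being allowed, then the gap equations (6) have a regular solution.*

*Proof.* (i) Let $\mathcal K$ be the closed convex set of continuous invariant functions with $0\le M\le\Gamma/|p|$, in the uniform norm. For $\delta>0$ put $T_\delta M=[B+\delta/(1+|p|)]/\hat A$. By (12), $T_\delta$ maps $\mathcal K$ into itself.

For $p$ on a fixed axis, $B$ and $A-1$ are convolutions of $M\sigma$ and $\sigma$ with fixed, locally integrable kernels. Their tails are uniformly small by (13). Consequently, a uniform bound on $\sigma$, which also bounds $M\sigma\le\sqrt\sigma$, makes $A$ and $B$ uniformly bounded and equicontinuous. It also makes them depend continuously on $M$ and $\delta$.

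Here $\sigma\le1/\delta$, and the functions in $\mathcal K$ decay uniformly. So $T_\delta$ is continuous and compact, and Schauder's theorem gives a fixed point $M_\delta$, which is positive.

For small $\delta$, Lemma 3 gives $\int\chi^2M_\delta/|p|\ge\Delta(s)/\Gamma$. The integrand is dominated by the integrable function $\Gamma\chi^2/x$. Hence there is a fixed shell $1/r\le|q|\le r$, with $r\ge1+\sqrt g$, on which $\int M_\delta$ is bounded below independently of $\delta$. On this shell $M_\delta\le\Gamma r$, so $\int M_\delta\sigma$ is bounded below as well.

Lemma 4 now gives a lower bound for $M_\delta$ on $|p|\le r$ that is independent of $\delta$. Thus $\sigma$ is uniformly bounded, and a subsequence of the $M_\delta$ converges uniformly as $\delta\to0$. The limit is nonzero and solves (11) with $\delta=0$. It is positive everywhere because $B$ is.

(ii) For nonincreasing $a$, integration by parts gives

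$$
\frac{\Delta(s)}s+2=\int_0^\infty(-a')\Big[16\big(1-e^{-z/4s}\big)-2\min(z/s,2)\Big]dz .
$$

The bracket is nonnegative and tends to 12 as $s\to0$. By Fatou's lemma, $\liminf\Delta(s)/s\ge12a(0^+)-2>0$. So (i) applies, and $\hat A=A\ge1$ by (8). ∎

With regulator (4b), the one-loop system thus has a regular solution for all $0<\mu\le\Lambda/2$. Indeed, in that range $a(0^+)\ge3/(11\ln4)>1/6$. At higher loops we obtain the following.

**Corollary.** *With the unregulated two-loop charge, the gap equations (6) have a regular solution. In particular, its $M(0)$ is finite and nonzero. The same holds at any order $\ell\ge3$ for which $0\le\gamma\le1$.*

The divergence disappears in the angular approximation too, at every order $\ell\ge2$ and with no further assumption. Differentiating the approximate equation of [5] gives

$$
M'(x)=-\frac{[1+\gamma(x)]\,\alpha(x)}{\pi x^2}\int_0^x\frac{yM\,dy}{y+M^2}.
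$$

Since $\gamma\to1$, a positive solution decreases near the origin. The integral is then at most $x^2/[2M(x)]$, so $-(M^2)'\le(1+\gamma)\alpha/\pi$. By (3) this is integrable, and every positive solution is bounded at $x=0$.

## 5. Asymptotic behaviour of the mass function

We now remove the regulator from a coupling whose singularity is not integrable.

**Theorem 2.** *Let $a$ be admissible, with $0<c_1\le a(z)\ln(1+z)\le c_2$ for $z\ge1$, and put $\varepsilon=1/\ln g$. If $g$ is sufficiently large, the gap equations (6) have a regular solution. Every regular solution satisfies, uniformly in $p$,*

$$
M^2(p)=(2g-p^2)_++O(g\,\varepsilon^{2/3}),\qquad A(p)=1+\frac{2g}{\max(p^2,2g)}+O(\varepsilon^{2/3}). \tag{14}
$$

*For $p^2\le g$ the error in $M^2$ is $O(g\varepsilon)$. The threshold for $g$ and the implied constants depend only on $c_1$ and $c_2$.*

*Proof.* Below, $c$ and $C$ denote positive constants that depend only on $c_1$ and $c_2$. Take $R=\sqrt g$ and $G=g_R$. Then $a(R)\le C\varepsilon$, $G=g+O(\sqrt g)$ and $\Gamma\le9G$.

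Using $(-za')_+\le a$ for $z<R$, we have

$$
\Delta(s)\ge\int_0^Ra\,(4e^{-z/4s}-2)\,dz-4s\,a(R)-2s .
$$

Hence $\Delta(G/2)\ge G/2$ for large $g$, and Theorem 1(i) provides a solution of (11) with $\delta=0$. Let $M$ be any positive continuous solution of that equation with $|p|M$ bounded. Introduce

$$
P=p/\sqrt G,\qquad Q=q/\sqrt G,\qquad u=M/\sqrt G,\qquad\tau=G\sigma=1/(Q^2+u^2).
$$

*Step 1: a first lower bound.* Lemmas 2 and 3, with $s=G/2$, give

$$
u\le\frac9{|P|},\qquad\frac4{\pi^2}\int d^4P\;e^{-2P^2}\frac u{|P|}\ge\frac19 .
$$

As in Theorem 1, there is then a fixed $r\ge2$ such that $\int_{|Q|\le r}u\tau\,d^4Q\ge c$. Lemma 4 with radius $r\sqrt G$ gives $u\ge c\,a(4r^2G)$ for $|P|\le r$. Therefore

$$
u\ge c\varepsilon\quad\text{for }|P|\le r,\qquad\qquad\tau\le C\varepsilon^{-2}\quad\text{everywhere}. \tag{15}
$$

*Step 2: reduction to a local average.* Define $E_PF=G^{-1}\int_0^Ra\,U_zF\,dz$. This is a probability average over the ball $|Q-P|\le\eta$, where $\eta=\sqrt{R/G}\simeq g^{-1/4}$. By (13),

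$$
B/\sqrt G=4E_P(u\tau)+e(P),\qquad0\le e\le C\varepsilon .
$$

For $A$, apply (9) to the part $z<R$ of (8). By (15) the error is at most $C\eta^2/\varepsilon=o(\varepsilon)$. Together with (13), this gives

$$
A=E_P(1+2\tau)+O(\varepsilon). \tag{16}
$$

In particular $A>1/2$, so $M$ is a regular solution. This proves existence.

Now observe that

$$
4u\tau=(1+2\tau)\,\Phi(Q^2,u),\qquad\Phi(\xi,t)=\frac{4t}{\xi+t^2+2}.
$$

Let $\tilde E_P$ be $E_P$ reweighted by $1+2\tau$ and normalized to one. The equation $M=B/A$ becomes

$$
(1-C\varepsilon)\,\tilde E_P\Phi\ \le\ u(P)\ \le\ (1+C\varepsilon)\,\tilde E_P\Phi+C\varepsilon . \tag{17}
$$

Since $\Phi\le\sqrt2$, it follows that $u\le\sqrt2+C\varepsilon\le2$.

*Step 3: excluding oscillations.* The function $u$ could still oscillate on scales below $\eta$, so we cannot simply replace $\tilde E_P$ by evaluation at $P$. Instead, fix $P_0$ and put $\xi=P_0^2$ and $N=\lfloor\eta^{-1/2}\rfloor$. For $0\le n\le N$, let $u_n^+$ and $u_n^-$ be the maximum and minimum of $u$ on the ball $|Q-P_0|\le n\eta$.

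On all these balls, $\Phi(Q^2,t)=\Phi(\xi,t)[1+O(\sqrt\eta)]$. As a function of $t$, $\Phi(\xi,t)$ increases on $[0,\sqrt2]$, and changes by a factor $1+O(\varepsilon)$ on $[\sqrt2,\sqrt2+C\varepsilon]$. Thus (17) implies, for $n<N$,

$$
u_n^+\le\Phi(\xi,u_{n+1}^+)+C\varepsilon,\qquad u_n^-\ge(1-C\varepsilon)\,\Phi(\xi,u_{n+1}^-). \tag{18}
$$

The sequence $u_n^+$ is nondecreasing and lies in $[0,2]$. Hence $u_{n+1}^+-u_n^+\le2/N\le\varepsilon$ for some $n$. For $t=u_{n+1}^+$, (18) then gives

$$
t-\Phi(\xi,t)=t\,\frac{\xi+t^2-2}{\xi+t^2+2}\le C\varepsilon .
$$

The positive part of the left-hand side is nondecreasing in $t$, and $u(P_0)\le t$. So at $P_0$

$$
u\,(\xi+u^2-2)\le C\varepsilon\,(\xi+6). \tag{19}
$$

If $\xi\le2$, the nonincreasing sequence $u_n^-$ lies in $[c\varepsilon,2]$ by (15). Hence, for some $n$,

$$
u_{n+1}^-/u_n^-\ge(c\varepsilon/2)^{1/N}\ge1-\varepsilon .
$$

For $t=u_{n+1}^-$, (18) gives $t\ge(1-C\varepsilon)\Phi(\xi,t)$. We divide by $t>0$ and use $u(P_0)\ge t$, obtaining

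$$
\xi+u^2\ge2-C\varepsilon . \tag{20}
$$

*Step 4: conclusion.* Let $d=u^2-(2-\xi)_+$. By (20), $d\ge-C\varepsilon$. Suppose that $d>0$.

- For $\xi\le2$, (19) reads $ud\le C\varepsilon$, where $u\ge\max(\sqrt d,\sqrt{2-\xi})$.
- For $2<\xi\le3$ we have $d=u^2$. The left-hand side of (19) is $u^3+(\xi-2)u$, which is at least $d^{3/2}$ and at least $2d\sqrt{\xi-2}$.
- For $\xi>3$, (19) gives $u\le C\varepsilon$.

In summary,

$$
|d|\le C\min\Big(\varepsilon^{2/3},\frac{\varepsilon}{\sqrt{|2-\xi|}}\Big)\quad(\xi\le3),\qquad\qquad u\le C\varepsilon\quad(\xi>3). \tag{21}
$$

Since $G=g+O(\sqrt g)$, this proves the statements about $M$. It also gives $\tau=1/\max(Q^2,2)+O(\varepsilon^{2/3})$, and the statement about $A$ follows from (16). ∎

The mass function in (14) has the Munczek–Nemirovsky form [9], but its strength is now fixed by the coupling. The one-loop charge satisfies the hypotheses with either regulator in (4), with $c_1$ and $c_2$ independent of $\mu$. Restoring $\Lambda$ and using (5), we find at every fixed $p$

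$$
M^2(p)\simeq\frac{2\Lambda^2}{\beta_0}\ln\ln\frac{\Lambda^2}{\mu^2},\qquad A(p)\to2,\qquad\mu\to0. \tag{22}
$$

The divergence suspected in [5] is therefore real. However, it occurs at all momenta, and its restriction to $p=0$ comes from the angular approximation. Moreover, there is no critical value of $\mu$ below which solutions cease to exist.

Theorem 2 also covers the two-term coupling $\alpha=\kappa/z+4\pi/[\beta_0\ln(z+z_0)]$ discussed in [5], for $\kappa>0$, $z_0>1$ and regulator (4b). In that case $g\simeq(\kappa/4\pi)\ln(1/\mu^2)$.

## 6. The pion decay constant

The Pagels–Stokar formula [12] used in [5] is

$$
f_\pi^2=\frac3{4\pi^2}\int_0^\infty\frac{yM}{(y+M^2)^2}\Big(M-\frac y2M'\Big)dy=\frac3{16\pi^2}\int_0^\infty t\,(4-3t)\,dy,\qquad t=\frac{M^2}{y+M^2}. \tag{23}
$$

The two forms differ by the integral of the derivative of $yM^2/(y+M^2)$, which vanishes at both ends. We use the second, which contains no derivative of $M$. It is finite for every regular solution, including the unregulated two-loop one.

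**Theorem 3.** *Under the hypotheses of Theorem 2, every regular solution has*

$$
f_\pi^2=\frac{3g}{8\pi^2}\,[1+O(\varepsilon)],\qquad\frac{f_\pi}{M(0)}=\frac{\sqrt3}{4\pi}\,[1+O(\varepsilon)].
$$

*Proof.* In scaled variables, $dy=G\,d\xi$ and $t=u^2/(\xi+u^2)$. The profile $u^2=(2-\xi)_+$ gives $\int t(4-3t)\,d\xi=2$.

By (20), $\xi+u^2\ge1$ for the solution, and the same holds for the profile. In this region the derivative of $t(4-3t)$ with respect to $u^2$ is at most 4 in modulus. By (21), the range $\xi\le3$ therefore contributes an error of at most $C\varepsilon\int_0^3|2-\xi|^{-1/2}d\xi=O(\varepsilon)$.

For $\xi>3$, combine $u\le C\varepsilon$ with $u\le9/\sqrt\xi$. The integrand is then at most $4u^2/\xi\le C\varepsilon\,\xi^{-3/2}$, which also contributes $O(\varepsilon)$. The ratio follows from $M^2(0)=2g[1+O(\varepsilon)]$. ∎

For the one-loop charge this means

$$
\frac{f_\pi^2}{\Lambda^2}\simeq\frac3{8\pi^2\beta_0}\ln\ln\frac{\Lambda^2}{\mu^2}\ \longrightarrow\ \infty . \tag{24}
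$$

If $f_\pi$ is held at 93 MeV, then $\Lambda\to0$ as $\mu/\Lambda\to0$, while $M(0)\to4\pi f_\pi/\sqrt3\approx675$ MeV. The value $\Lambda\simeq880$ MeV is thus a property of the angular approximation and is not recovered from the unapproximated equations in this limit.

## 7. Conclusions

For the gap equations (6), the decisive property of an infrared enhanced coupling is the convergence of $\int_0\alpha\,dk^2$. The one-loop analytic charge narrowly fails this test. Its regulated solutions exist for all small $\mu$, but they grow without bound at every momentum, according to (14) and (22), and they yield no finite ratio $f_\pi/\Lambda$.

From two loops on, the charge passes the test because of the exponent $1+\beta_1/\beta_0^2$ in (3). The two-loop equations break chiral symmetry with no regulator, and with finite $M(0)$ and $f_\pi$. The singular mass that was read in [5] as a sign of confinement is therefore specific to one loop. A determination of $\Lambda$ in this model should use at least the two-loop charge, or else give $\mu$ a physical meaning, as Cornwall has proposed for the $1/k^4$ propagator [13].

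Several limitations remain. The results concern the truncation (6), the Pagels–Stokar formula, and regular solutions, whose uniqueness we have not proved. We established $0\le\gamma\le1$ only through two loops, so existence for the full system at $\ell\ge3$ is conditional on it. The range of $\mu$ in which solutions exist is explicit for regulator (4b) but not for (4a). Finally, $g$ grows so slowly that (22) and (24) describe the limit and should not be used as numerical estimates at practical values of $\mu$.
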